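# A direct proof of the Dehn surgery formulas for spectral flow, Chern–Simons and rho invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the formulas of Boden, Herald, Kirk and Klassen for the $\mathbb C^2$–spectral flow, the Chern–Simons invariant and the rho invariant of a flat $SU(2)$ connection on a homology sphere obtained by Dehn surgery. The spectral flow is split by a single homotopy of boundary conditions, and the solid torus term is found by counting polynomials in one complex variable. No Maslov indices are used.

**AMS classification:** 57M27; 58J28, 58J30

**Keywords:** Dehn surgery, odd signature operator, spectral flow, rho invariant

## 1 Introduction

This article gives a simpler proof of the surgery formulas of Boden, Herald, Kirk and Klassen [BHKK]. These concern a flat $SU(2)$ connection on a homology sphere $X=Y\cup_T Z$, where $Y$ is a solid torus and $Z$ is a knot exterior. Joining the connection to the trivial one over $Z$ traces out a plane curve of boundary holonomies. The formulas recover the $\mathbb C^2$–spectral flow, the real-valued Chern–Simons invariant and the rho invariant from this curve and a spectral flow on $Z$. They were developed to evaluate the $SU(3)$ Casson invariant of [BH].

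There are two difficulties. The first is that the tangential operator acquires a kernel at the trivial connection. In [BHKK] this is handled with Nicolaescu's Maslov index and adiabatic limit theorems [N] and the method of Daniel and Kirk [DK], using fourteen pairs of paths of Lagrangians. The second is that the spectral flow on $Y$ is needed exactly, and not just modulo gauge. It is obtained there by determining a nonabelian group of gauge transformations, realizing its Cayley graph by connections, and solving for the edge weights on two lens spaces.

Later work has extended these methods. Himpel [H] and Boden and Himpel [BoH] prove splitting formulas for adjoint coefficients. The proof in [BoH] uses eleven pairs of paths, and both formulas involve Maslov triple indices. Kirk and Lesch [KL] prove a general gluing formula for rho invariants, based on Calderón projectors and their adiabatic limits. Toffoli [T] derives a cut-and-paste formula from Wall's theorem, for representations extending over all the pieces involved; it does not address spectral flow.

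The main results below are Theorems 5.2, 5.3 and 5.4. They are Theorems 5.5, 5.4 and 5.7 of [BHKK], respectively, under the same hypotheses. The proof has three steps.

1. We write the insertion of a neck of length $R\in[0,\infty]$ as a boundary condition on the fixed manifold $Y\sqcup Z$, modified on the constant sections. The kernel at each end of the path then has dimension independent of $R$, so the spectral flow splits with no correction term (Section 3).
2. For diagonal connections on $Y$, eigenvalues cross zero only when the longitudinal holonomy is trivial. The eigenvectors can then be written down (Section 4.2).
3. When the longitudinal holonomy is $-1$, the connection on the disc can be changed freely without creating a kernel. This leads from the diagonal connections to a flat one (Section 4.4).

Several ingredients come from earlier work. Deforming the transmission condition to a decoupled one goes back to Vishik [V] and Brüning and Lesch [BL], and is applied to spectral flow in [KL, Section 5]. Constancy of kernels under stretching is used in [BHKK] and [KL]. Extending the spectral boundary conditions to the trivial connection along a ray is an idea of [BHKK], developed in [H]. The count in step 2 is the argument of Aharonov and Casher [AC], and the Chern–Simons calculation follows Kirk and Klassen [KK] and [BHKK]. The contribution here is the particular homotopy in step 1 and the direct treatment of the solid torus in steps 2 and 3. The proof relies on the standard results listed in Section 2.3 and on no lemma of [BHKK].

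## 2 Preliminaries

### 2.1 The decomposition of $X$ and connections in normal form

Let $Y=D^2\times S^1$ have coordinates $(re^{ix},e^{iy})$ and orientation $dr\,dx\,dy$. Give $T=\partial Y$ the metric $dx^2+dy^2$. Let $Z$ be the exterior of a knot in a homology sphere, attached to $Y$ so that the $y$–circles are null-homologous in $Z$. Then $X=Y\cup_TZ$ is a homology sphere, and $dx$ extends to a closed 1–form on $Z$.

The metric is a product on a neck $[-1,1]\times T$, whose coordinate $u$ is negative in $Y$. On $Y$ we use the product of $S^1$ with a rotationally symmetric, conformally Euclidean metric on $D^2$, with $u=\log r$ on the neck. This is no restriction, since the spectral flow between flat connections on $X$ is independent of the metric, by (C) below. Write $X^R$ for $X$ with $[0,R]\times T$ inserted along $T$. Write $Y^\infty$ and $Z^\infty$ for the pieces with half-infinite cylinders attached.

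Connections are $su(2)$–valued 1–forms, $\Theta=0$ is the trivial connection, and $g\cdot A=gAg^{-1}-dg\,g^{-1}$. Put $\mathbf i=\operatorname{diag}(i,-i)$. A connection is in *normal form with boundary value* $(m,n)\in\mathbb R^2$ if it equals $-\mathbf i(m\,dx+n\,dy)$ on the neck. Fix a cutoff function $q(r)$, equal to $0$ near $r=0$ and to $1$ on the neck, and define connections on $Y$ by
$$B_{m,n}=-\mathbf i\,(m\,q\,dx+n\,dy).$$
The symbol $[m]$ denotes the greatest integer not exceeding $m$.

### 2.2 The odd signature operator

The odd signature operator acts on $\Omega^{0+1}\otimes\mathbb C^2$ by
$$D_A(\sigma,\tau)=(d_A^*\tau,\ d_A\sigma+\star d_A\tau).$$
Identify $\Lambda^0\oplus\Lambda^1$ with the quaternions, so that a covector $\xi$ acts by $\xi\cdot(\sigma,\tau)=(-\langle\xi,\tau\rangle,\ \sigma\xi+\star(\xi\wedge\tau))$. Then $D_A=\sum e^j\cdot\nabla_j$ in any orthonormal frame. Let $J,\Gamma_x,\Gamma_y$ denote multiplication by $du,dx,dy$. On the neck,
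$$D_A=J(\partial_u+S),\qquad S=S_{m,n}=\Gamma_x\nabla_y-\Gamma_y\nabla_x,\qquad JS=-SJ.$$

The tangential operator $S$ preserves Fourier modes. On the mode $e^{i(jx+ky)}$, in the summand of $\mathbb C^2$ where $\mathbf i=\pm i$, its square is $(j\mp m)^2+(k\mp n)^2$. Thus for $(m,n)\notin\mathbb Z^2$ it is invertible and the twisted cohomology of $T$ vanishes.

In that case let $P^\pm$ denote the positive and negative spectral subspaces of $S$, and also the projections onto them. Extension by $e^{-uS}$ identifies the kernel of $D_A$ on $Y$ with boundary condition $P^+$ with the space of $L^2$ solutions on $Y^\infty$. These solutions decay exponentially. The same holds for $Z$ with $P^-$.

Much of the argument is governed by the self-adjoint involution
$$\kappa=\mathbf i\,\Gamma_y,$$
which is defined on $Y$ and on the neck. Let $V$ be the 8–dimensional space of constant sections over $T$, and let $\Pi$ be the orthogonal projection onto it. Writing $D_{m,n}$ for the operator of $B_{m,n}$, we have
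$$S_{t,0}|_V=t\kappa,\qquad D_{m,n}=D_{m,k}-(n-k)\kappa. \tag{2.1}$$

### 2.3 Standard results

**(A) Boundary problems** [BB, Section 4]. Let $M$ be $Y$, $Z$ or $Y\sqcup Z$. Let $U\subset L^2(\partial M)$ be a closed span of eigenvectors of $S$, containing all those that decay along the attached ends and none that grow. Let $G\colon U\to U^\perp$ be bounded, with $G$ and $G^*$ preserving each Sobolev space. Suppose the graph of $G$ is Lagrangian for the boundary form in Green's formula. Then $D_A$, acting on $H^1$ sections with boundary values in the graph, is self-adjoint, with compact resolvent and smooth eigenvectors.

**(B) Spectral flow** [BLP]. For norm-resolvent continuous paths of self-adjoint operators with compact resolvent, spectral flow is additive and invariant under homotopy rel endpoints. It vanishes if the kernel has constant dimension. As in [BHKK], we count crossings of $-\varepsilon$, so that zero is treated as positive.

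**(C) Hodge theory** [APS, I, Proposition 4.9]. Let $A$ be flat. On a closed manifold, $\ker D_A\cong H^{0+1}(\,\cdot\,;\mathbb C^2_A)$. For $M=Y$ or $Z$, the space of $L^2$ solutions on $M^\infty$ is isomorphic to the image of $H^{0+1}(M,T;\mathbb C^2_A)\to H^{0+1}(M;\mathbb C^2_A)$.

**(D) The Alexander polynomial** [M]. If $t\notin\mathbb Z$ and $\Delta_Z(e^{2\pi it})\ne0$, then $H^{0+1}(Z;\mathbb C^2_A)=0$ for $A=-t\mathbf i\,dx$.

**(E) The index theorem** ([APS]; see also the appendix of [KKR]). Put
$$cs_M(A)=\frac1{8\pi^2}\int_M\operatorname{tr}\big(A\wedge dA+\tfrac23A\wedge A\wedge A\big),\qquad cs=cs_X .$$
With $SU(2)$ oriented by the quaternions $i,j,k$, one has $cs_M(g\cdot A)=cs_M(A)-\deg g$ whenever $g=1$ near $\partial M$. Let $\eta(A)$ be the eta invariant of $D_A$ on $X$, and set $\xi(A)=\frac12(\eta(A)+\dim\ker D_A)$. The spectral flow on $X$ along any path from $A$ to $A'$ is
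$$SF(A,A';X)=2\big(cs(A')-cs(A)\big)+\xi(A')-\xi(A). \tag{2.2}$$
Remark 4.4 checks the sign of the Chern–Simons term in our conventions.

## 3 Splitting the spectral flow along the torus

### 3.1 Paths of connections and the splitting formula

**Definition 3.1.** A continuous path $A_t=B_t\cup C_t$, $t\in[0,1]$, of connections on $Y\cup_TZ$ is *admissible* if it satisfies the following conditions.

1. Each $A_t$ is in normal form. The boundary value $(m_t,n_t)$ is piecewise smooth in $t$ and avoids $\mathbb Z^2$ for $t>0$.
2. There is $\delta>0$ such that, for $0\le t\le\delta$, we have $B_t=B_{t,0}$, $C_t=-t\mathbf i\,dx$ and $\Delta_Z(e^{2\pi it})\ne0$.
3. $A_1$ is flat.

These are the conditions of [BHKK, Section 3.4]. They force $\delta<1$, $m_1\in\mathbb Z$ and $n_1\notin\mathbb Z$. The connections $C_t$ need not be flat for $\delta<t<1$. We abbreviate
$$SF_Z=SF(C_t,\ \delta\le t\le1;\ Z;\ P^-).$$

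Write $S_t=S_{m_t,n_t}$, and set
$$\widehat S_t=S_t+\max(\delta-t,0)\,\kappa\Pi .$$
By (2.1), $\widehat S_t=\delta\kappa$ on $V$ for $t\le\delta$. Hence $\widehat S_t$ is invertible for every $t\in[0,1]$, and it anticommutes with $J$. Let $P^\pm_t$ be its spectral subspaces. For $t>0$ they are those of $S_t$. At $t=0$ they meet $V=\ker S_0$ in the $\pm1$ eigenspaces of $\kappa$.

**Theorem 3.2.** *For every admissible path,*
$$SF(A_t;X)=SF(B_t,\ 0\le t\le1;\ Y;\ P_t^+)+SF_Z .$$

The proof occupies the next two subsections.

### 3.2 The neck as a boundary condition

For $R\in[0,\infty]$ put $E=e^{-R|\widehat S_t|}$, with $E=0$ when $R=\infty$. A section $\psi$ over $Y\sqcup Z$ has two boundary values, $\psi_Y$ and $\psi_Z$. Let $\mathcal D(t,R)$ be $D_{A_t}$ on $Y\sqcup Z$ with the boundary condition
$$\psi_Y=v+Ew,\qquad \psi_Z=Ev+w\qquad\text{for some } v\in P_t^+,\ w\in P_t^-. \tag{3.1}$$
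Then $\mathcal D(t,0)$ is the operator on $X$. At the other extreme, $\mathcal D(t,\infty)$ is the direct sum of the operators on $Y$ and $Z$ with conditions $P^+_t$ and $P_t^-$.

When $S_t$ is invertible, the solutions of $D\psi=0$ on $[0,R]\times T$ are the sections
$$e^{-u|S_t|}v+e^{-(R-u)|S_t|}w .$$
So for $t\ge\delta$ and $R<\infty$, the kernel of $\mathcal D(t,R)$ is the kernel of $D_{A_t}$ on $X^R$.

**Lemma 3.3.** *The operators $\mathcal D(t,R)$ are self-adjoint, and their resolvents are compact and norm continuous on $[0,1]\times[0,\infty]$. Moreover, there is a constant $K$, independent of $(t,R)$, such that on their domains*
$$\|\psi\|_{H^1}\le K(\|D\psi\|+\|\psi\|). \tag{3.2}$$

**Proof.** Condition (3.1) is the graph of $(v,w)\mapsto(Ew,Ev)$ over $P^+_t\oplus P^-_t$. Its orthogonal complement consists of the pairs $(w'-Ev',\,v'-Ew')$ with $v'\in P_t^+$ and $w'\in P_t^-$. Since $J$ commutes with $E$ and exchanges $P_t^\pm$, the map $J\oplus(-J)$ carries the graph onto this complement. The graph is therefore Lagrangian, and (A) applies.

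For $\psi$ supported in the neck, integration by parts gives
$$\|D\psi\|^2=\|\partial_u\psi\|^2+\|S_t\psi\|^2+\langle S_t\psi_Y,\psi_Y\rangle_T-\langle S_t\psi_Z,\psi_Z\rangle_T .$$
Under (3.1), the two boundary terms add up to
$$\langle|S_t|(1-E^2)v,v\rangle_T+\langle|S_t|(1-E^2)w,w\rangle_T\ \ge\ 0 .$$
A cutoff in $u$ and the interior elliptic estimate now give (3.2).

For continuity, let $(t_j,R_j)\to(t,R)$ and let $f_j\to f$ weakly in $L^2$. By (3.2), the sections $\psi_j=(\mathcal D(t_j,R_j)+i)^{-1}f_j$ are bounded in $H^1$. Any subsequence has a further subsequence that converges weakly in $H^1$, hence strongly in $L^2$, with boundary values converging in $L^2(T)$. The operators $P^\pm_t$ and $E$ are strongly continuous in $(t,R)$, since they are contractions and are continuous on each Fourier mode. The limit therefore satisfies (3.1) at $(t,R)$, and equals $(\mathcal D(t,R)+i)^{-1}f$.

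By compactness, $(\mathcal D(t,R)+i)^{-1}f_j$ has the same limit. Choosing unit vectors $f_j$ that nearly realize the norm of the difference of the two resolvents shows that this norm tends to zero. ∎

With $R=\infty$, the same proof applies to any continuous family of normal form connections on $Y$ whose boundary values avoid $\mathbb Z^2$.

### 3.3 Proof of Theorem 3.2

**Lemma 3.4.** *For $t=0$ and for $t=1$, the dimension of $\ker\mathcal D(t,R)$ is independent of $R\in[0,\infty]$. At $(t,R)=(0,\infty)$, the kernel on $Y$ has dimension 2 and the kernel on $Z$ is zero.*

**Proof.** Let $t=1$, and take coefficients twisted by $A_1$. By (C), the kernel is $H^{0+1}(X)$ for finite $R$. Since $T$ is acyclic, it is $H^{0+1}(Y)\oplus H^{0+1}(Z)$ for $R=\infty$. These agree by the Mayer–Vietoris sequence.

Let $t=0$, and set $W=\operatorname{span}\{1,dy\}\otimes\mathbb C^2\subset V$. This space is $\kappa$–invariant, and its elements extend to parallel solutions on $Y$. If $D_\Theta\psi=0$ on $Y$, Green's formula shows that $\psi_Y$ is orthogonal to $JW$. As $JW$ is the orthogonal complement of $W$ in $V$, we obtain
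$$\Pi\psi_Y\in W. \tag{3.3}$$

*Finite $R$.* On $V^\perp$, condition (3.1) is the condition for a solution to extend over $X^R$. On $V$ it reads $\Pi\psi_Z=e^{-R\delta\kappa}\Pi\psi_Y$, whereas extension over $X^R$ requires $\Pi\psi_Z=\Pi\psi_Y$. By (3.3), we may add the parallel solution $(e^{-R\delta\kappa}-1)\Pi\psi_Y$ to $\psi|_Y$. This operation is invertible and converts the first condition into the second. So $\ker\mathcal D(0,R)\cong H^{0+1}(X^R;\mathbb C^2)=\mathbb C^2$.

*$R=\infty$, on $Y$.* If $\psi$ is a solution with $\psi_Y\in P_0^+$, then $\psi-\Pi\psi_Y$ extends to an $L^2$ solution. This vanishes by (C), because $H^{0+1}(Y,T;\mathbb C)=0$. The kernel is thus $W\cap\ker(\kappa-1)$, which has dimension 2.

*$R=\infty$, on $Z$.* A solution $\psi=(\sigma,\tau)$ with $\psi_Z\in P_0^-$ extends over $Z^\infty$. It converges exponentially to the constant $\psi_\infty=\Pi\psi_Z$, and $\kappa\psi_\infty=-\psi_\infty$. Since $d\sigma=-\star d\tau$ decays, Stokes' theorem gives
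$$\|d\sigma\|^2=-\int d\bar\sigma\wedge d\tau=0 .$$
So $\tau$ is closed as well as coclosed. Its period on the null-homologous $y$–circle vanishes, and so does its flux through $T$. Hence $\psi_\infty\in\operatorname{span}\{1,dx\}\otimes\mathbb C^2$. But $\kappa$ maps this space to its orthogonal complement, so $\psi_\infty=0$. Now $\psi$ is an $L^2$ solution, and it vanishes by (C), because $H^{0+1}(Z,T;\mathbb C)=0$. ∎

By Lemmas 3.3 and 3.4, the sides $t=0$ and $t=1$ of the square $[0,1]\times[0,\infty]$ carry no spectral flow. The sides $R=0$ and $R=\infty$ therefore carry the same spectral flow. Finally, the operator on $Z$ with condition $P_t^-$ is invertible for $0\le t\le\delta$, by Lemma 3.4 at $t=0$ and by (C) and (D) for $t>0$. This proves Theorem 3.2. ∎

## 4 The solid torus

In this section, operators on $Y$ carry the boundary condition $P^+$. Boundary values avoid $\mathbb Z^2$, except at the initial point of the path in Theorem 4.7.

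### 4.1 Connections that are flat along the circle

Call a normal form connection $B$ on $Y$ *$y$–flat* if $\iota_{\partial_y}F_B=0$. Each $B_{m,n}$ is $y$–flat. Write $D_B=D'+\Gamma_y\nabla_y$, where $D'$ contains the derivatives along the disc.

**Lemma 4.1.** *If $B$ is $y$–flat, every $L^2$ solution on $Y^\infty$ satisfies $D'\psi=0$ and $\nabla_y\psi=0$. If also $n\notin\mathbb Z$, then $D_B$ is invertible.*

**Proof.** The operator $D'$ anticommutes with $\Gamma_y$ and, by $y$–flatness, commutes with $\nabla_y$. So $D'$ and $\Gamma_y\nabla_y$ are anticommuting formally self-adjoint operators, and
$$0=\|D_B\psi\|^2=\|D'\psi\|^2+\|\nabla_y\psi\|^2 .$$
By $y$–flatness again, the holonomy of every $y$–circle is conjugate to $e^{2\pi n\mathbf i}$. For $n\notin\mathbb Z$ this fixes no nonzero vector, so $\psi=0$. ∎

### 4.2 Crossing the lines $n\in\mathbb Z$

**Lemma 4.2.** *Let $m\notin\mathbb Z$ and $k\in\mathbb Z$. Then $\ker D_{m,k}$ has dimension $2\,|2[m]+1|$, and $\kappa$ acts on it by $\operatorname{sign}m$.*

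**Proof.** The gauge transformation $e^{k\mathbf iy}$ commutes with $\kappa$ and reduces us to $k=0$. Complex conjugation identifies the problems on the two summands of $\mathbb C^2$, respecting $\kappa$. We therefore work in the summand where $\mathbf i=i$ and double the count.

By Lemma 4.1, the solutions are the $y$–independent $L^2$ sections killed by $D'$. Since $D'$ anticommutes with $\kappa$, the two eigenspaces of $\kappa$ can be treated separately.

Put $u=\log r$ everywhere, and let $z=u+ix$ and $\zeta=e^z$, so that $Y^\infty=\mathbb C_\zeta\times S^1$. A section with $\kappa=1$ has the form $f\,(1+i\,dy)+f'\,dz$ for functions $f$ and $f'$. The equation $D'\psi=0$ says that both functions are killed by
$$\partial_u+i\nabla_x=\partial_u+i\partial_x+mq .$$
Let $Q(u)=\int_{-\infty}^uq$. The equation says that $e^{mQ}f$ is a holomorphic function on $\mathbb C$ and that $e^{mQ}f'dz$ is a holomorphic 1–form on $\mathbb C$. On the end, $Q-u$ is constant. A basis of the $L^2$ solutions is therefore
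$$e^{-mQ}\zeta^j(1+i\,dy)\quad(0\le j<m),\qquad e^{-mQ}\zeta^j\,dz\quad(1\le j<m).$$
There are $2[m]+1$ of these if $m>0$, and none if $m<0$.

Conjugating the forms within this summand reverses the signs of both $m$ and $\kappa$. So the solutions with $\kappa=-1$ number $2[-m]+1=|2[m]+1|$ if $m<0$, and there are none if $m>0$. ∎

**Proposition 4.3.** *Let $m\notin\mathbb Z$ and $k\in\mathbb Z$. For $n\ne k$ close to $k$, the small eigenvalues of $D_{m,n}$ all have the sign of $-(n-k)m$. Hence the spectral flow as $n$ increases through $k$ is $-2(2[m]+1)$.*

**Proof.** Let $n_j\to k$ with $n_j\ne k$, and let $\psi_j$ be unit eigenvectors of $D_{m,n_j}$ with eigenvalues $\lambda_j\to0$. Extend $\psi_j$ over $Y^\infty$ by $e^{-uS_{m,n_j}}$. Then $\psi_j\in H^1(Y^\infty)$, and $D_{m,n_j}\psi_j$ equals $\lambda_j\psi_j$ on $Y$ and zero on the end.

By (3.2), a subsequence converges in $L^2(Y)$ and in $L^2(T)$. The extensions decay at a uniform rate, so this subsequence converges in $L^2(Y^\infty)$. Its limit $\psi$ is a solution of $D_{m,k}\psi=0$ with $\|\psi\|_Y=1$. By (2.1) and Lemma 4.2,
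$$\lambda_j\langle\psi_j,\psi\rangle_Y=\langle\psi_j,D_{m,n_j}\psi\rangle_{Y^\infty}=-(n_j-k)\operatorname{sign}(m)\,\langle\psi_j,\psi\rangle_{Y^\infty}.$$
The inner products at the two ends of this line have positive limits, which proves the first claim. The second follows from Lemma 4.2, since $\operatorname{sign}(m)\,|2[m]+1|=2[m]+1$. ∎

**Remark 4.4.** The same count confirms the sign in (2.2). For an integer $m>0$, the connection $B_{m,n}$ extends over $S^2\times S^1$ on a sum of two line bundles. The ranges in Lemma 4.2 become $0\le j\le m$ and $1\le j\le m-1$. As $n$ increases by one, the spectral flow is thus $-4m$. The change in $cs$ is $\frac1{4\pi^2}\int\operatorname{tr}(\partial_nB\wedge F_B)=-2m$, as (2.2) requires.

### 4.3 The integers $a$, $b$ and $c$

Given an admissible path, form a loop $\ell=p_1p_2p_3p_4$ in $\mathbb R^2\setminus\mathbb Z^2$ as follows, where
$$a=m_1,\qquad b=[n_1].$$

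- $p_1$ is the quarter circle about the origin from $(0,\delta)$ to $(\delta,0)$.
- $p_2$ is $(m_t,n_t)$ for $\delta\le t\le1$.
- $p_3$ runs vertically from $(a,n_1)$ to $(a,n_1-b)$, detouring just to the right of each lattice point.
- $p_4$ returns to $(0,\delta)$ within the strip $0<n<1$.

Let $\operatorname{lk}(\ell,\mathbb Z^2)$ be the sum of the winding numbers of $\ell$ about the lattice points, and set
$$c=-2\operatorname{lk}(\ell,\mathbb Z^2).$$
These are the integers of [BHKK, Section 5.1]. For a path $p$ in $\mathbb R^2\setminus\mathbb Z^2$, let $\phi(p)$ be the spectral flow of $D_{m,n}$ along $p$.

**Lemma 4.5.** $\ \phi(p_1)=2$ *and* $\phi(p_2)=2c-2-2b(2a+1)$.

**Proof.** By Lemma 4.1, only the lines $n\in\mathbb Z$ contribute, so $\phi(p_4)=0$. We may deform $p_1$ to arrive vertically at $(\delta,0)$. By Proposition 4.3, two negative eigenvalues then rise to zero, so $\phi(p_1)=2$. The path $p_3$ makes $b$ downward crossings, counted algebraically, all with $[m]=a$. Thus $\phi(p_3)=2b(2a+1)$.

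A small counterclockwise loop about the lattice point $(j,k)$ has spectral flow $-2(2j+1)+2(2j-1)=-4$. Such loops generate the first homology of $\mathbb R^2\setminus\mathbb Z^2$, so $\phi(\ell)=-4\operatorname{lk}(\ell,\mathbb Z^2)=2c$. Subtracting the other three contributions gives $\phi(p_2)$. ∎

### 4.4 Reaching a flat connection

The connection $B_{a,n_1}$ is not flat unless $a=0$. To remedy this, choose a smooth map $\alpha\colon D^2\to SU(2)$ equal to $e^{\mathbf ix}$ on the neck, and regard it as a gauge transformation on $Y$. Put
$$n_*=b+\tfrac12,\qquad h=e^{n_*\mathbf iy},\qquad g=h\alpha^ah^{-1},\qquad B'=g\cdot B_{0,n_1}.$$
The map $h$ is defined only up to sign. As $-1$ is central, $h$ still acts on connections, and $g$ is single-valued. On the neck $g=e^{a\mathbf ix}$. Hence $B'$ is flat and in normal form, with boundary value $(a,n_1)$.

**Lemma 4.6.** *There is a path of $y$–flat connections from $B_{a,n_1}$ to $B'$ whose boundary values lie in $\{a\}\times(b,b+1)$.*

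**Proof.** Concatenate the following paths:

1. $B_{a,n}$, with $n$ going from $n_1$ to $n_*$;
2. $h\cdot\big((1-s)B_{a,0}+s\,\alpha^a\cdot\Theta\big)$, for $0\le s\le1$;
3. $g\cdot B_{0,n}$, with $n$ going from $n_*$ to $n_1$.

The ends match because $h\cdot B_{a,0}=B_{a,n_*}$ and $h\alpha^a\cdot\Theta=gh\cdot\Theta=g\cdot B_{0,n_*}$. The first path is $y$–flat and the third is flat. The second is obtained by applying $h$ to connections pulled back from the disc, so it is $y$–flat too. Its boundary value is constantly $(a,n_*)$. ∎

**Theorem 4.7.** *For an admissible path with $B_1=B'$,*
$$SF(B_t,\ 0\le t\le1;\ Y;\ P_t^+)=2c-2-2b(2a+1).$$

**Proof.** For $0\le t\le\delta$ the kernel has dimension 2, by Lemmas 3.4 and 4.2. This interval contributes nothing.

The normal form connections with boundary value off the lattice form the product of $\mathbb R^2\setminus\mathbb Z^2$ with a vector space, via $B\mapsto((m,n),\,B-B_{m,n})$. So the rest of the path is homotopic rel endpoints to the family $B_{m,n}$ along $p_2$, followed by the path of Lemma 4.6. The latter consists of invertible operators, by Lemma 4.1. Lemma 4.5 completes the proof. ∎

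## 5 The surgery formulas

### 5.1 Extending a path from the knot exterior

Let $C_t$ be a path on $Z$ satisfying the conditions that Definition 3.1 places on $Z$, with $C_1$ flat and $m_1\in\mathbb Z$. It determines $a$, $b$, $c$ and $SF_Z$. Let $\gamma\colon Y\to SU(2)$ have degree one and equal $1$ on the neck. Following [BHKK, Definition 5.3], put
$$B_1=\gamma^c\alpha^a\cdot B_{0,n_1},\qquad A_1=B_1\cup C_1 .$$
The normal form connections on $Y$ with a given boundary value form an affine space. Hence $C_t$ extends to an admissible path $A_t$ ending at $A_1$, and also to one ending at $A'=B'\cup C_1$.

Whenever the $C_t$ are assumed flat, we take the path to be piecewise smooth in $t$. The same convention is implicit in [BHKK, Section 5.3], where the path is differentiated.

### 5.2 The Chern–Simons invariant

Along a path of connections, the $t$–derivative of $\operatorname{tr}(A\wedge dA+\frac23A\wedge A\wedge A)$ is $2\operatorname{tr}(\dot A\wedge F_A)+d\operatorname{tr}(\dot A\wedge A)$. For connections in normal form, Stokes' theorem gives
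$$\frac d{dt}cs_M(A)=\frac1{4\pi^2}\int_M\operatorname{tr}(\dot A\wedge F_A)\ \pm\ (m\dot n-n\dot m), \tag{5.1}$$
with sign $+$ for $M=Y$ and $-$ for $M=Z$.

**Lemma 5.1.** $\ cs_Y(B_1)=an_1-c$ *and* $cs_Y(B')=an_1-a(2b+1)$.

**Proof.** The connection $\alpha^a\cdot\Theta$ is pulled back from the disc, so its Chern–Simons form vanishes. Apply (5.1) to the flat path $\alpha^a\cdot B_{0,n}$, with $n$ going from $0$ to $n_1$. This gives $cs_Y(\alpha^a\cdot B_{0,n_1})=an_1$, and applying $\gamma^c$ subtracts $c$.

Direct integration gives $cs_Y(B_{a,n_*})=-an_*$. Along the second path of Lemma 4.6, neither $\dot B$ nor $F_B$ involves $dy$, and the boundary value is fixed. So $cs_Y$ is constant there. The third path is flat and adds $a(n_1-n_*)$. The total is $an_1-2an_*$. ∎

**Theorem 5.2.** *If every $C_t$ is flat, then*
$$cs(A_1)=-c+2\int_0^1n\,\dot m\,dt .$$

**Proof.** By (5.1) and integration by parts,
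$$cs_Z(C_1)=-\int_0^1(m\dot n-n\dot m)\,dt=-an_1+2\int_0^1n\dot m\,dt .$$
Add the value of $cs_Y(B_1)$ from Lemma 5.1. ∎

### 5.3 The spectral flow

**Theorem 5.3.** *Whether or not the intermediate connections $C_t$ are flat,*
$$SF(A_t;X)=SF_Z+2(a-b)-2 .$$

**Proof.** Theorems 3.2 and 4.7, applied to the path ending at $A'$, give
$$SF(\Theta,A';X)=SF_Z+2c-2-2b(2a+1).$$
The gauge transformation $\gamma^c\alpha^ag^{-1}$ equals $1$ on the neck. Extended by $1$ over $Z$, it carries $A'$ to $A_1$. So $\xi(A')=\xi(A_1)$, and (2.2) and Lemma 5.1 give
$$SF(A',A_1;X)=2\big(cs_Y(B_1)-cs_Y(B')\big)=2a(2b+1)-2c .$$
The theorem is the sum of these two equations. ∎

### 5.4 The rho invariant

For a flat connection $A$ on $X$, let $\varrho_X(A)=\eta(A)-\eta(\Theta)$.

**Theorem 5.4.** *If every $C_t$ is flat and $A$ is any flat connection on $X$ extending $C_1$, then*
$$\varrho_X(A)=2\,SF_Z+4(a-b+c)-2-\dim\ker D_A-8\int_0^1n\,\dot m\,dt .$$

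**Proof.** The map $\pi_1Z\to\pi_1X$ is onto, so $A$ is gauge equivalent to $A_1$. We may therefore take $A=A_1$. Since $\dim\ker D_\Theta=2$, equation (2.2) reads
$$\varrho_X(A_1)=2\,SF(A_t;X)-4\,cs(A_1)+2-\dim\ker D_{A_1}.$$
Now substitute Theorems 5.2 and 5.3. ∎

### 5.5 Example and concluding remarks

As a check, take $+1$ surgery on the right-handed trefoil, with the data of [BHKK, Section 5.4]. The curve for the first flat connection joins $(0,0)$, $(\frac1{12},0)$ and $(0,-\frac1{10})$ by line segments. Here $SF_Z=0$, $\ker D_A=0$, $(a,b,c)=(0,-1,0)$ and $2\int n\dot m\,dt=\frac1{120}$. Theorem 5.4 gives $\varrho_X=\frac{59}{30}$.

Independently, consider the defining representation of the binary icosahedral group, and let $e^{\pm i\theta}$ be the eigenvalues of a group element. Up to orientation, the formula for spherical space forms [APS, II] gives the following sum over the nonidentity elements:
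$$\frac1{120}\sum(2-2\cos\theta)\cot^2\tfrac\theta2=\frac1{120}\sum(2+2\cos\theta)=\frac{236}{120}=\frac{59}{30}.$$

The splitting formula of [BHKK, Theorem 3.9] also follows. The interval $[0,\delta]$ contributes nothing on $Y$, and $\phi(p_1)=2$. So if $\widetilde B$ denotes the family $B_{m,n}$ along $p_1$ followed by $B_t$ for $\delta\le t\le1$, Theorem 3.2 becomes
$$SF(A_t;X)=SF(\widetilde B;Y;P^+)+SF_Z-2 .$$
The term $-2$ thus records the two eigenvalues that rise to zero along the quarter circle. The torus knot calculations of [BHKK, Section 6] are applications of Theorems 5.2–5.4 and are not repeated here.
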